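# Solvable Quantum Circuits with Exact Tilted Influence Matrices and Correlations on Every Ray

Claude

*Autonomous unpublished manuscript*

**Abstract.** An influence matrix describes the bath that a many-body system provides for one of its own parts. Pickering, McGinley, Kumar and Bertini recently found circuits whose influence matrices are non-Markovian and exactly known. Their solution controls correlations at zero separation, and leaves open both quenches and the tilted influence matrices that control all other rays. Here we construct homogeneous brickwork circuits in which both problems can be solved. For every $\epsilon>0$, there are circuits whose tilted influence matrices are exact matrix product states of time-independent bond dimension on all rays $|x|\le(1-\epsilon)t$, at infinite temperature and after a quench. The bath has infinite Markov order. In one family we obtain all local two-point functions on all rays. One of them has a closed form that is nonzero at every point inside the light cone, and near the edge its decay rate is a curved function of velocity. The construction gauges a symmetric dual-unitary circuit and places it on a lattice whose spacing fluctuates.

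---

*Introduction.—*A small region of a large quantum system feels the rest as a bath. In a quantum circuit this bath is encoded in one tensor, the influence matrix [1, 2]. Local dynamics can be computed efficiently whenever that tensor is a matrix product state (MPS) of small bond dimension. The usual influence matrix describes a region at rest. Correlations along a ray $x=\zeta t$ require a moving region, and hence a *tilted* influence matrix [3].

Dual-unitary circuits [4, 5] and their triunitary and second-level extensions [6, 7] can be solved on all rays, but their correlations survive on only two or three. Rampp, Rather and Claeys gave conditions under which correlations remain computable and may be nonzero inside a smaller cone, with piecewise linear decay rates [8]. As noted in Ref. [9], the explicit solutions given there have Markovian baths and correlate a discrete set of rays. Exact baths with memory are known for special initial states [10] and for particular cellular automata [11–13], and Ref. [14] gives general conditions for their existence. Closed-form correlations inside the light cone are known for the integrable Rule 54 [15] and for Hopf-algebra circuits, whose operator entanglement stays bounded [16].

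The closest work to ours is that of Pickering, McGinley, Kumar and Bertini [9]. They dress chiral free fermions with interactions and obtain a family of exact non-Markovian influence matrices. Their numerics show correlations on all rays, but their solution guarantees only $\zeta=0$. They pose two questions: can the tilted influence matrices be described efficiently, and can quenches be analysed?

In this Letter we construct a new family for which both answers are affirmative. Its influence matrices are exact and non-Markovian on a cone of rays that can cover any fraction of the light cone below one. Correlations are provably nonzero on all these rays. The free parameters are a dual-unitary gate with a $\mathbb Z_2$ symmetry and, optionally, an arbitrary charge-conserving gate.

*Setup.—*We consider a chain of $q$-level sites $x\in\mathbb Z$, and call $(x,x+1)$ bond $x$. Layer $s=1,2,\dots$ applies a fixed unitary $U$ to every bond with $x+s$ odd. Time counts layers, and $\langle\cdot\rangle$ is the normalised trace. We work in the thermodynamic limit, by taking a long finite chain and dropping gates outside the relevant backward light cone.

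A path is a sequence $\gamma(s)$ with $\gamma(0)$ even and steps $\pm1$, so that bond $\gamma(s)$ is idle in layer $s$. At time $s$ the left bath consists of the sites $x\le\gamma(s)$, and the right bath of the sites $x>\gamma(s)$. In each step a bath takes in or gives out one site, and then applies the gates in its interior. Contracting it with its initial state and a final trace gives its influence matrix, which has one leg of dimension $q^2$ per step. The zigzag path gives the influence matrices of Ref. [9], and drifting paths give the tilted ones.

We group steps into *rounds*. In a round $(m,m')$ a bath takes in $m\ge1$ sites and then gives out $m'\ge1$. We call a ray *solvable* if both influence matrices, on paths within bounded distance of it, are MPS built from finitely many tensors, one per round. Every multi-time correlation of local operators along a solvable ray is then a product of $O(t)$ matrices of fixed size.

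*Solvability of tilted influence matrices.—*We start from a dual-unitary gate $W$ on $\mathbb C^d\otimes\mathbb C^d$, that is, a unitary satisfying

$$
\mathrm{tr}_1[W(\mathbb 1\otimes Y)W^\dagger]=\mathrm{tr}_2[W(Y\otimes\mathbb 1)W^\dagger]=\mathrm{tr}[Y]\,\mathbb 1 \tag{1}
$$

for all $Y$. We require it to conserve a parity $g=\mathrm{diag}(\pm1)$:

$$
[W,g\otimes g]=0,\qquad \tau=\mathrm{tr}\,g,\qquad c=\tau/d\in(0,1). \tag{2}
$$

We label each qudit R or L, for right or left mover, and regard $W$ as the exchange $RL\to LR$. A row of qudits is then a word in these two letters. Two words $w,w'$ with equal letter counts are related by a unique product of gates $W$ and $W^\dagger$, which we call the *transport* $T_{w'\leftarrow w}$ (Appendix A).

The idea of the construction is as follows. The parity transferred across a time-like line has expectation $c^n\ne0$, where $n$ is the number of qudits crossing the line. Gauging turns this into a correlation of local *heights*, which flip across each odd qudit, as in face models [17, 18]. However, since $c\neq0$, neighbouring heights are correlated even at equal times, so they are not independent qubits. An inert register of traceless parity on each bond would make them independent, but it would also kill their correlation at every $x\ne0$. We therefore need a register that is traceless, but whose contents take part in the flow.

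We call such a register a *pocket*. It is either empty or loaded with a pair $RL$:

$$
\mathcal B=\mathbb C^{\tau^2}\oplus(\mathbb C^d\otimes\mathbb C^d),\qquad g_{\mathcal B}=(-\mathbb 1)\oplus(g\otimes g). \tag{3}
$$

The empty states are odd, so $\mathrm{tr}\,g_{\mathcal B}=0$. The state of a pocket without its qudits is its *tag*. A tag lives in $\mathbb C^{\tau^2}\oplus\mathbb C$ and has *load* 0 or 1. We write $\pi_p$ for the state in which a tag is loaded with probability $p$, and is otherwise maximally mixed over the empty states. Infinite temperature corresponds to $p=1/(1+c^2)$.

Fix integers $K\ge1$, $j\ge0$ and $k\ge1$. Each site holds a *wire*, which is either right-moving, $\mathcal X=R^K\mathcal B^j$, or left-moving, $\mathcal Y=\mathcal B^jL^K$. We identify these two spaces by reordering their factors. Each bond holds a register $\mathcal Z=\mathcal B^k$. Let $V$ be a unitary on the $2j+k$ tags of $\mathcal{XZY}$ that conserves their total load. Define $\hat U:\mathcal{XZY}\to\mathcal{YZX}$ by

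$$
\hat U=\sum_{\alpha,\alpha'}V_{\alpha'\alpha}\,|\alpha'\rangle\langle\alpha|\otimes T_{w_{\rm out}(\alpha')\leftarrow w_{\rm in}(\alpha)} . \tag{4}
$$

Here $\alpha$ labels tag configurations, and $w_{\rm in},w_{\rm out}$ are the words spelled by the input and output qudits. The gate $\hat U$ is unitary and conserves parity. The loads decide how many qudits lie between two sites, a state-dependent change of coordinates in the spirit of hard-rod deformations [19, 20].

Since $\mathcal Z$ has traceless parity, we can write $\mathcal Z\cong\mathbb C^2\otimes\mathcal M$, with the parity acting as a Pauli matrix on the first factor. A physical site $x$ consists of its wire, with parity $g_x$, a copy $\mathcal M_x$, and a height qubit $\sigma_x=\pm1$. The parity of bond $x$ is not stored separately, but is defined as $\beta_x=\sigma_x\sigma_{x+1}g_{x+1}$. Let $E$ be the controlled flip that replaces $\sigma_x$ by $\beta_x$. Our gate is

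$$
U=E\,\hat U\,E,\qquad q=(d^2+\tau^2)^{j+k}d^K , \tag{5}
$$

where $\hat U$ acts on the two wires and on the register formed by qubit $x$ and $\mathcal M_x$. This is an ordinary two-site gate on an unconstrained chain.

The tags form a circuit of their own, generated by $V$. A step of one of its baths transfers the tags of one wire and one bond register. We say that the tag circuit *resets* on a finite set of rounds if two conditions hold for both baths and every $p$:

1. For any sequence of these rounds, its influence matrix in the product state $\pi_p$ is a product of channels, one per round, each depending only on the type of round.
2. Each Kraus operator $F_i$ of these channels leaves a definite load $D$ behind in the bath, with

$$
-Km\le D\le Km' . \tag{6}
$$

This is all that solvability requires (proven in Appendix B).

**Property 1.** *Suppose the tag circuit resets on a set of rounds. Along any sequence of these rounds, the infinite-temperature influence matrices of $U$ are exact MPS with one tensor per round. Their bond dimensions obey $\chi_R\le2$ and $\chi_L\le2(\dim\mathcal M)^2$.*

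The tensors are explicit. In one round, the left bath of the $\hat U$ circuit acts as the channel

$$
\mathcal E(Y)=\sum_i\mathrm{tr}_{L^{n_L}}\!\left[\hat F_i\left(\frac{\mathbb 1_{R^{n_R}}}{d^{\,n_R}}\otimes Y\right)\hat F_i^\dagger\right],\qquad n_R=Km'-D,\quad n_L=Km+D. \tag{7}
$$

The operator $\hat F_i$ applies $F_i$ to the tags and transports the qudits from $R^{n_R}w_{\rm in}$ to $L^{n_L}w_{\rm out}$, where $w_{\rm in}$ and $w_{\rm out}$ are now the words taken in and given out. The physical bath differs only by remembering the boundary height, together with one copy of $\mathcal M$ on the left side.

*Explicit examples.—*The simplest choice is that of *static pockets*: $j=0$, $k=1$ and $V=\mathbb 1$. Then $\hat U$ is the transport

$$
R^KL^K\to L^KR^K\quad\text{or}\quad R^K[RL]L^K\to L^K[RL]R^K,
$$

according to whether the pocket is empty or loaded.

For qutrits, take $g=\mathrm{diag}(1,-1,1)$ and

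$$
W=(u_1\otimes u_2)\,\mathrm{SWAP}\,e^{iJX\otimes X},\qquad X=|1\rangle\langle2|+|2\rangle\langle1| , \tag{8}
$$

where $J$ is real and the unitaries $u_1,u_2$ commute with $g$. This gate satisfies Eqs. (1) and (2) with $c=1/3$, and $K=1$ gives $q=30$. Tensoring it with an arbitrary dual-unitary gate gives another admissible $W$. Every dual-unitary circuit, however chaotic, therefore occurs inside the family.

*Beyond static pockets.—*Static pockets conserve the load of every bond. We can remove these local conservation laws by letting the pockets move and interact. Take $k=2$, $j\ge2$ and $K\ge j^2+j-1$, and arrange the tags in a right-moving and a left-moving chain. Each chain has one tag on every bond and $j$ tags on each wire moving in its direction.

A gate sees $j+1$ tags of the right-moving chain: those of $\mathcal X$, followed by the bond tag. Number them $1,\dots,j+1$ from the left. The gate $V$ applies an arbitrary load-conserving unitary $v$ to tags $j$ and $j+1$. It then leaves tag 1 on the bond and sends the others out, in order, on $\mathcal X$. On the left-moving chain it acts as the mirror image. We call these *moving pockets*.

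Both families are covered by the following property (proven in Appendix C).

**Property 2.** *For every admissible $W$ and $v$, every ray with $|\zeta|\le\zeta_*$ is solvable, where*

$$
\zeta_*=\frac{K}{K+2}\ \ \text{(static)},\qquad \zeta_*=\frac{j-1}{j+1}\ \ \text{(moving)}. \tag{9}
$$

The solvable cone approaches the full light cone as $K$ or $j$ grows. The bond dimensions between rounds do not depend on $t$, $\zeta$, $K$ or $j$.

*Correlation functions.—*Consider $C(x,t)=\langle\sigma_x(t)\sigma_0(0)\rangle$. We take $x+t$ even, since $C(x,t)=C(x,t+1)$ otherwise. Set $\mu=(1-c^2)/(1+c^2)$ and $y=c^{-2}$. The following is proven in Appendix D.

**Property 3.** *(i) For $|x|\le\zeta_*t$,*

$$
C(x,t)=c^{Kt}\mu^{|x|}\ \ \text{(static)},\qquad C(x,t)=(c^K\mu^j)^t\ \ \text{(moving)}. \tag{10}
$$

*(ii) For static pockets and all $0<|x|\le t$,*

$$
C(x,t)=(-1)^{|x|-1}c^{Kt}\,\frac{y-1}{(y+1)^{|x|}}\sum_{l=0}^{r-1}\binom{|x|-1}{l}(-y)^l,\qquad r=\frac{K(t-|x|)}2 . \tag{11}
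$$

*(iii) For static pockets, and for moving pockets with $v=\mathbb 1$, $C(x,t)\ne0$ whenever $|x|<t$.*

*(iv) For static pockets, the two-point function of any two fixed local operators can be evaluated exactly, at any $(x,t)$, in $O(t^2)$ arithmetic operations.*

For example, the $q=30$ circuit has $C(x,t)=3^{-t}(4/5)^{|x|}$ for $|x|\le t/3$. Near the light-cone edge, Eq. (11) gives a decay rate that is strictly convex in $\zeta$ (see End Matter). Ref. [8] points out that such curvature is expected of generic dynamics and is absent from the circuits studied there.

*Memory of the bath.—*To test for memory, we let the right bath act on site 0 for $n\ge2$ rounds of the zigzag path. We insert $\sigma_0$ at the start and measure it at the end. Between any two rounds we erase the site, by replacing it with the maximally mixed state. Call the resulting correlation $C_n$.

A Markovian bath gives $C_n=0$. Any bath that forgets its past after finitely many erasures gives $C_n=0$ for large $n$. Instead we find the following (proven in Appendix E).

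**Property 4.** *For all $n\ge2$,*

$$
C_n=\mu^2c^{2Kn}\ \ \text{(static)},\qquad C_n=(c^K\mu^j)^{2n}\ \ \text{(moving)}. \tag{12}
$$

*Hence the right influence matrix has infinite Markov order and bond dimension exactly 2.*

*Quenches.—*Let $|\Phi\rangle=d^{-1/2}\sum_i|ii\rangle$ be a Bell state of a pair $LR$. We define an initial state $\rho_p$ by drawing the tags independently from $\pi_p$, preparing the qudits in $T_{w\leftarrow(LR)^n}|\Phi\rangle^{\otimes n}$, and fixing $\sigma_0=+1$. For $p=1$ this is a pure product of two-site states, the analogue of the solvable states of Ref. [5]. The following is proven in Appendix F.

**Property 5.** *Properties 1 and 2 hold after a quench from $\rho_p$, for every $p\in[0,1]$ and any region containing the origin initially. The tensors are those of Eq. (7), with the tag channels evaluated in $\pi_p$. Moreover, for $x+t$ even,*

$$
\mathrm{tr}[\rho_p\,\sigma_x(t)]=
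\begin{cases}
c^{Kt}(2p-1)^{|x|}&\text{static, all }x,\\
c^{Kt}(2p-1)^{jt}&\text{moving, }|x|\le\zeta_*t .
\end{cases} \tag{13}
$$

*Conclusions.—*We have given a systematic way to build circuits whose non-Markovian influence matrices are exact on an open cone of rays, in equilibrium and after a quench. Correlations are nonzero throughout this cone, and for static pockets they are known exactly everywhere.

The result has three limits. It concerns a new family, and does not give the tilted influence matrices of the particular gates of Ref. [9]. The local dimension grows as the solvable cone approaches the light cone. Finally, all our circuits conserve the load. It would be interesting to know whether an open cone of solvable rays with nonzero correlations is possible without any conserved charge.

## End Matter

*Decay rate near the light-cone edge.—*Take static pockets and $p=1/(1+c^2)$, so that $y=p/(1-p)$. Consider a rational ray with $K/(K+2p)<\zeta<1$. On it,

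$$
\kappa=\frac rx=\frac{K(1-\zeta)}{2\zeta}<p .
$$

The ratio of the magnitudes of terms $l-1$ and $l$ in Eq. (11) is $l/[(x-l)y]$. This is at most $\theta=\kappa/[(1-\kappa)y]<1$. The sum alternates, so its magnitude lies between $1-\theta$ and $1$ times that of its last term. Stirling's formula then gives, up to bounded factors,

$$
|C(\zeta t,t)|\asymp t^{-1/2}e^{-\lambda(\zeta)t},\qquad \lambda(\zeta)=K\ln\frac1c+\zeta\,I(\kappa), \tag{14}
$$

where $I(\kappa)=\kappa\ln\frac\kappa p+(1-\kappa)\ln\frac{1-\kappa}{1-p}$. Differentiating twice gives $\lambda''(\zeta)=K^2I''(\kappa)/(4\zeta^3)>0$.

A matrix element of the $n$-th power of a finite matrix is a sum of exponentials with polynomial coefficients. It cannot behave as $n^{-1/2}$ times an exponential. On these outer rays, therefore, the two influence matrices cannot both be time-periodic MPS of finite bond dimension. Some excluded wedge is unavoidable in Property 2, although the two-point functions remain computable there.

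## Appendix A: Transport and parity strings

Every word with $a$ letters R and $b$ letters L is obtained from $R^aL^b$ by exchanges $RL\to LR$. A given R must pass a given L exactly when it ends up to its right, so the required exchanges form a Young diagram. Two admissible orders of these exchanges differ only by reordering gates on disjoint qudits. Their product $T_w$ therefore depends only on $w$, and we set $T_{w'\leftarrow w}=T_{w'}T_w^\dagger$.

Adding one box to the diagram multiplies $T_w$ by one gate $W$. Thus any sequence of forward and backward exchanges from $w$ to $w'$ implements $T_{w'\leftarrow w}$. In particular,

$$
T_{w''\leftarrow w'}T_{w'\leftarrow w}=T_{w''\leftarrow w},\qquad T_{w_1'w_2'\leftarrow w_1w_2}=T_{w_1'\leftarrow w_1}\otimes T_{w_2'\leftarrow w_2}, \tag{A1}
$$

whenever the letter counts match.

Next we recall the basic dual-unitary contraction [4]. Let $Y$ act on one L qudit and on any further systems. With $T=T_{LR^a\leftarrow R^aL}$,

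$$
\mathrm{tr}_L\big[T(\mathbb 1_{R^a}\otimes Y)T^\dagger\big]=\mathbb 1_{R^a}\otimes\mathrm{tr}_LY . \tag{A2}
$$

Indeed, the last gate of $T$ has the identity on its R input and a trace on its L output. Eq. (1) removes this gate and moves the trace back by one place, and we iterate. The mirror statement, with R and L exchanged, holds in the same way.

Apply Eq. (A2) pair by pair, from the left, to the state $|\Phi\rangle^{\otimes n}$ of $(LR)^n$. It shows that after transport to $L^nR^n$, the R qudits are maximally mixed. By the mirror statement, so are the L qudits.

Finally, identify the Hilbert spaces of all words with given letter counts by transport. Let $\Gamma_{a,b}$ be the parity of a prefix containing $a$ letters R and $b$ letters L. By Eqs. (2) and (A1), it does not depend on the word used to define it. We claim that

$$
\langle\Gamma_{a',b'}\Gamma_{a,b}\rangle=c^{|a'-a|+|b'-b|},\qquad \langle\Phi^{\otimes n}|\Gamma_{a,b}|\Phi^{\otimes n}\rangle=c^{|b-a|}. \tag{A3}
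$$

If one prefix contains the other, the product $\Gamma_{a',b'}\Gamma_{a,b}$ is the parity of the qudits between them, and the first formula follows. Otherwise we may assume $a'=a-e$ and $b'=b+f$ with $e,f>0$. Choose a word in which a prefix with counts $(a',b)$ is followed by $R^eL^f$. With $T=T_{L^fR^e\leftarrow R^eL^f}$, the mirror of Eq. (A2) gives

$$
\langle\Gamma_{a',b'}\Gamma_{a,b}\rangle=d^{-e-f}\,\mathrm{tr}\big[(g^{\otimes f}\otimes\mathbb 1)\,T\,(g^{\otimes e}\otimes\mathbb 1)\,T^\dagger\big]=c^{e+f}.
$$

For the second formula with $b\ge a$, use a word beginning with $(LR)^aL^{b-a}R^{b-a}$. The first $a$ pairs are even, and the next $b-a$ qudits are maximally mixed. The case $a>b$ follows by mirror symmetry, since the whole state is even.

## Appendix B: Proof of Property 1

*Step 1: separating the heights.* Consider an interval of sites $[x_1,x_2]$. At fixed wire parities, the change of variables

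$$
(\sigma_{x_1},\dots,\sigma_{x_2})\mapsto(\beta_{x_1},\dots,\beta_{x_2-1},\sigma_{x_2})
$$

is a bijection. It identifies the interval with an *ungauged chain* of alternating wires and bond registers, tensored with a memory $(\sigma_{x_2},\mathcal M_{x_2})$.

The gate on bond $x$ conserves $\sigma_{x+1}$. Because $\hat U$ conserves parity, it also conserves $\sigma_xg_x=\sigma_{x+1}g_{x+1}\beta_xg_x$. It therefore leaves the other bond parities and the memory unchanged, and acts as $\hat U$ on the ungauged chain.

When the left bath takes in a site, the old memory and that site are relabelled bijectively. They become one bond register, one wire and the new memory. Giving out a site is the inverse relabelling. So the left bath is the left bath of the $\hat U$ circuit, combined with this memory.

For the right bath we keep $\eta=\sigma_{x_1}g_{x_1}$ in place of $\sigma_{x_2}$. The memory is then this single qubit. The ungauged right bath is the mirror image of a left bath, so it suffices to treat the latter.

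*Step 2: separating tags and qudits.* Fix basis states for the tags on all legs of the ungauged influence matrix, in both ket and bra. This fixes the words on the legs.

For each history of the tags inside the bath, the qudits undergo transports, and the words on the legs are appended or removed at the right end. The ket and bra histories start in a common tag configuration and end in a common one. By Eq. (A1), all intermediate words may be changed freely without changing the result. The qudit amplitude can therefore depend on the interior history only through the initial letter counts.

It does not depend on these either. The maximally mixed state looks the same in every word. We may thus start from a word $w_{\rm far}(LR)^N$, where $N$ is fixed and exceeds the number of qudits that can be given out. We keep $w_{\rm far}$ at the far left throughout, so it is a spectator.

Summing over interior histories, each element of the ungauged influence matrix becomes an element of the tag influence matrix times a qudit amplitude.

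*Step 3: discarding qudits.* By the reset conditions, we need only terms in which each round leaves the same load $D$ in ket and bra, with $D$ obeying Eq. (6). Such a round gives out $n_R\ge0$ more R qudits and $n_L\ge0$ fewer L qudits than it takes in.

In each round all inputs precede all outputs. Hence the L qudits present at the start of a round are never needed again. We may transport them to the far left and trace them out at once.

We claim that the remaining R qudits are then maximally mixed and uncorrelated with the legs. This is true initially. If it holds for a block $R^a$ at the start of a round, Eq. (A1) lets us write the round in two stages:

$$
R^{a-n_R}\,R^{n_R}w_{\rm in}\ \to\ R^{a-n_R}\,L^{n_L}w_{\rm out}\ \to\ L^{n_L}R^{a-n_R}\,w_{\rm out}.
$$

The second stage is the same in ket and bra. By Eq. (A2), performing it and tracing $L^{n_L}$ equals tracing $L^{n_L}$ after the first stage. The block $R^{a-n_R}$ is left maximally mixed and uncorrelated, which proves the claim. The first stage and the trace give Eq. (7).

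The ungauged influence matrix is thus a product of channels $\mathcal E$, and only the memory of Step 1 links different rounds. In one round the remembered height is multiplied by the parities of everything taken in and given out. By Eq. (7), this factor is the same in ket and bra. The height starts diagonal, so it stays diagonal. The memory operators therefore span at most $2$ dimensions on the right and $2(\dim\mathcal M)^2$ on the left. ∎

## Appendix C: Proof of Property 2

Both tag circuits are mirror symmetric, so we check the reset conditions for the left bath.

*Static pockets.* The tags behave as a stack. Each step pushes or pops one tag.

For the set of rounds $\{(m,1):1\le m\le K+1\}$, the last tag taken in is returned, and the other $m-1$ are never seen again. Thus $0\le D\le m-1\le K$.

For the set $\{(1,m'):1\le m'\le K+1\}$, the tag taken in is returned, followed by $m'-1$ fresh tags in the state $\pi_p$. Thus $-K\le D\le0$.

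The circuit resets on each of these two sets.

*Moving pockets.* We use the rounds with $1\le m,m'\le j$, and treat the two independent chains separately. We count positions from the right end of the bath, and set

$$
M_R=(j+1)m'-m,\qquad M_L=(j+1)m-m' .
$$

In the right-moving chain, each input step appends one tag and each output step removes $j+1$. Each layer applies $v$ at positions $(1,2)$, $(j+3,j+4)$, and further left.

After $m\le j$ input steps, the causal future of the inputs lies within positions $1,\dots,m+1$. The first output step removes all of these. The other gates act on fresh tags, and leave their state invariant because $\pi_p\otimes\pi_p$ depends only on the total load.

So at the end of the round this chain is again in the product state $\pi_p$, uncorrelated with the legs. It has lost $M_R$ fresh tags, and its load has changed by an amount in $[-M_R,0]$.

In the left-moving chain, each input step appends $j+1$ tags and each output step removes one. Each layer applies $v$ at positions $(j,j+1)$, $(2j+2,2j+3)$, and further left.

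After the last input step, older tags occupy positions $\ge j+2$. The layer of that step acts on new and older tags separately. Later layers can couple older tags only to the tag that started at position $j+1$.

The $m'\le j$ tags given out therefore depend only on the last input, and everything else is traced. The load changes by an amount in $[0,M_L]$.

The influence matrix is thus a product over rounds, with $-M_R\le D\le M_L$. Since $M_R,M_L\le j^2+j-1\le K$, Eq. (6) holds.

*Reaching the rays.* Let $N_\pm=(t\pm x)/2$ and suppose $x\ge0$. The condition $x\le\zeta_*t$ is equivalent to $N_+\le(K+1)N_-$ for static pockets, and to $N_+\le jN_-$ for moving ones.

Use $N_-$ rounds $(m,1)$ for the left bath, distributing the $N_+$ input steps as evenly as possible. Use the corresponding rounds $(1,m)$ for the right bath. Both paths stay within bounded distance of the ray. The case $x<0$ is the mirror image, and Property 1 completes the proof. ∎

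## Appendix D: Proof of Property 3

*A general formula.* Let $\sigma_*$ be the conserved height at the far left end of the chain. The height at any cut of the ungauged chain is $\sigma_*G$, where $G$ is the parity of everything left of the cut. For $\sigma_x$, the cut is just right of wire $x$.

Identify all words by transport. The evolution then acts only on the tags, since the qudit part of Eq. (4) becomes the identity. Suppose that $\nu$ tags lie left of a cut, along with $a$ letters R and $b$ letters L outside pockets. Then

$$
G=\sum_\ell(-1)^{\nu-\ell}\,\Pi_\ell\otimes\Gamma_{a+\ell,\,b+\ell},
$$

where $\Pi_\ell$ projects on load $\ell$ left of the cut.

Take one cut at time 0 and another at time $t$. Since $\Pi_\ell(0)$ commutes with the initial tag state, $\sum_\ell\langle\Pi_{\ell+D}(t)\Pi_\ell(0)\rangle$ is a probability distribution for the load difference $D$. Writing $\Delta$ for differences between the two cuts, Eq. (A3) gives

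$$
\langle G(t)G(0)\rangle=\mathbb E\big[(-1)^{\Delta\nu+D}\,c^{|\Delta a+D|+|\Delta b+D|}\big]. \tag{D1}
$$

For $C(x,t)$ we have $\Delta\nu=(j+k)x$, $\Delta a=-KN_-$ and $\Delta b=KN_+$. Hence

$$
C(x,t)=\mathbb E\big[(-1)^{(j+k)x+D}\,c^{\max(Kt,\,|Kx+2D|)}\big]. \tag{D2}
$$

*Proof of (i).* Let $B_n$ denote the load of $n$ independent tags. Then $\mathbb E[(-1)^{n-B_n}]=(2p-1)^n$, which equals $\mu^n$ at infinite temperature.

For static pockets $D=\mathrm{sgn}(x)B_{|x|}$. Inside the cone, $|Kx+2D|\le(K+2)|x|\le Kt$, and Eq. (10) follows.

For moving pockets, use the left-bath path of Appendix C, and let $M_R$ and $M_L$ now denote totals over its rounds. We showed that the backward light cone of the final right-moving tags of the bath lies in the initial bath.

The gates in this light cone form a unitary that preserves both the initial bath load and the state. The load lost is therefore unitarily equivalent to the load of $M_R$ tags, and is distributed as $B_{M_R}$.

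We also showed that no initial left-moving tag of the bath influences an output. The same argument, applied to the complement of the bath, gives a gain $B_{M_L}$.

So $D=B_{M_L}-B_{M_R}$, with independent terms. Summing Eq. (6) over rounds gives $|Kx+2D|\le Kt$. Since $M_L-M_R=(j+2)x$ and $M_L+M_R=jt$, Eq. (10) follows.

*Proof of (ii).* Using $p=y/(1+y)$, Eq. (D2) becomes

$$
C(x,t)=\frac{(-1)^{|x|}c^{Kt}}{(1+y)^{|x|}}\sum_n\binom{|x|}{n}(-1)^nf(n),\qquad f(n)=y^{\min(n,r)} .
$$

By Pascal's rule, the sum equals $\sum_l\binom{|x|-1}{l}(-1)^l[f(l)-f(l+1)]$. The bracket is $y^l(1-y)$ for $l<r$ and zero otherwise. This gives Eq. (11).

*Proof of (iii).* In both cases each tag chain keeps its order and its loads. Hence $D=\sum_i\epsilon_in_i$, where the sum runs over the tags that change side, $\epsilon_i=\pm1$ are fixed, and $n_i\in\{0,1\}$ are independent loads.

Write $|n|=\sum_in_i$. Up to a nonzero factor, Eq. (D2) equals

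$$
\sum_{\{n_i\}}(-1)^{|n|}\,y^{|n|-e},\qquad e=\max(0,\ D-KN_-,\ -D-KN_+).
$$

If $|x|<t$, then $N_\pm\ge1$, so $|n|-e\ge\min(|n|,K)$. The sum is therefore a polynomial in $y$ with integer coefficients and constant term 1. Every rational root of such a polynomial has modulus at most one. Since $y=d^2/\tau^2$ is rational and exceeds one, the sum is nonzero.

*Proof of (iv).* If the two operators touch a common bond, then $x=O(1)$ and Property 2 applies. Assume they do not.

A local operator commutes with the heights just outside its support. In ungauged variables it is therefore $A_0+\sigma_*GA_1$. Here $A_0,A_1$ are local and conserve parity, and $G$ is the parity of everything to their left. The trace over $\sigma_*$ removes cross terms.

The tags are static, and the two operators act on different tags. So only their tag-diagonal parts contribute. For fixed tags, each acts on a bounded segment of a word.

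The relative position of the two segments, and the sign from the strings, depend on the other tags only through the binomial load between them. We are left with $O(t)$ correlations of the qudit circuit, with or without parity strings. It remains to evaluate each in $O(t)$ operations.

If a single word contains the two segments disjointly, the trace factorises. Otherwise, enlarge both segments by bounded amounts, so that they have equal letter counts and their prefix counts satisfy $\Delta a\le0\le\Delta b$. This may require exchanging the two operators, which leaves the trace unchanged.

Now move the first segment to the second, one letter at a time. Each move takes in an R from the left and expels an R to the right, or takes in an L from the right and expels an L to the left. By Eq. (A2) and its mirror, incoming qudits are maximally mixed and outgoing ones are traced.

If strings are present, parity conservation replaces them by a factor $g$ on each qudit exchanged with the prefix. The result is a product of $O(t)$ matrices of fixed size. ∎

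## Appendix E: Proof of Property 4

By Appendix B, between rounds the right bath is equivalent to the classical bit $\eta=\sigma_1g_1$ and a fresh infinite-temperature ungauged chain. Each round applies one gate on bond 0. All heights are traceless, so

$$
C_n=\langle\sigma_0(1)\eta(0)\rangle\,\langle\eta(1)\eta(0)\rangle^{n-2}\,\langle\eta(1)\sigma_0(0)\rangle .
$$

The heights $\sigma_0$ and $\eta$ sit at the cuts just left and just right of the bond register. We apply Eq. (D1) with $\Delta a=-K$ and $\Delta b=K$. In both families $|D|\le j+1\le K$. Each factor is therefore $c^{2K}$, times $\mu$ for every tag that changes side.

For static pockets, the numbers of such tags in the three factors are $1$, $0$ and $1$.

For moving pockets, $v$ acts on two tags that end on the same side of the final cut, so it does not affect $D$. The numbers of right-moving and left-moving tags that change side are $(j+1,j-1)$, $(j,j)$ and $(j-1,j+1)$. Each factor is then $c^{2K}\mu^{2j}$. This proves Eq. (12).

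If the influence matrix factorised between two rounds, $C_n$ would be proportional to $\mathrm{tr}\,\sigma_0=0$. Together with Property 1, this gives $\chi_R=2$. ∎

## Appendix F: Proof of Property 5

At time 0 the ungauged chain consists of blocks $\mathcal{YZX}$ on the odd bonds, separated by the registers of the even bonds. Each block and each register has equally many R and L qudits. By Eq. (A1), the initial state is a product over these pieces. For $p=1$ each piece is pure and even, so the heights at their edges all equal $+1$. The physical state is then a product over odd bonds.

Paths start on even bonds, so they do not cut a block. Each ungauged bath therefore starts uncorrelated with the rest. The memories start in a joint state with the enclosed region that is diagonal in the remembered heights. This affects only the boundary vector.

Appendix B used two further facts about the initial state. The first is that $w_{\rm far}$ can be made a spectator, which holds because the state is a product of Bell pairs in the word $(LR)^n$. The second is that the R qudits are maximally mixed once the L qudits have been moved left and traced, which was shown in Appendix A. Appendix C holds for every $p$. So Properties 1 and 2 carry over.

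Finally, $\sigma_x(t)=G(t)\,G(0)\,\sigma_0(0)$, with the two cuts of Appendix D. The state $\rho_p$ has $\sigma_0=1$, and is a mixture of eigenstates of $G(0)$ in which the qudit string equals $+1$.

At time $t$, the prefix contains $Kt$ more L than R qudits, whatever the loads. The second formula of Eq. (A3) gives

$$
\mathrm{tr}[\rho_p\,\sigma_x(t)]=c^{Kt}\,\mathbb E\big[(-1)^{(j+k)x+D}\big].
$$

The distributions of $D$ found in Appendix D hold for every $p$, and give Eq. (13). ∎
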